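\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\M{\mathcal M}
\newcommand\calE{\mathcal E}
\newcommand\calF{\mathcal F}
\newcommand\calT{\mathcal T}
\newcommand\calW{\mathcal W}
\newcommand\bP{\mathbf P}
\newcommand\bE{\mathbf E}
\newcommand\bQ{\mathbf Q}
\newcommand\na{\mathsf a}
\newcommand\nb{\mathsf b}
\newcommand\Bin{\mathrm{Bin}}

\title{Polar faces and exceptional times of diffusion processes on Thoma simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe where the Borodin--Olshanski diffusions $X_{z,z';\theta}$ on the Thoma simplex can be found at positive times. Korotkikh proved for $\theta=1$ that they stay on the face where the coordinates sum to one. For every $\theta>0$ we decide, for each open face of the simplex, whether it is visited, and we find the Hausdorff dimension of the set of visiting times.

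We also show that the coordinates decay exponentially at all positive times, with a rate that varies at exceptional times. The rates that occur form an explicit closed interval. Each of them occurs in every time interval, on a set whose dimension we compute. Both results include all critical cases.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

The Thoma simplex $\Omega$ is the set of pairs $\omega=(\alpha;\beta)$ of nonincreasing sequences of nonnegative numbers such that
$$
\gamma:=1-\sum_i\alpha_i-\sum_j\beta_j\geq0 .
$$
It is compact in the product topology. Borodin and Olshanski \cite{BO07} for $\theta=1$, and Olshanski \cite{Olsh09} for all $\theta>0$, constructed diffusions $X=X_{z,z';\theta}$ on $\Omega$ which are reversible with respect to the $z$-measures $\M=\M_{z,z';\theta}$. They are relatives of the diffusions of Ethier--Kurtz \cite{EK81} and Petrov \cite{Pe07} on the Kingman simplex.

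The space $\Omega$ is larger than the process needs. Following Ethier's work \cite{Eth14} on Petrov's diffusion, Korotkikh \cite[Theorem 6.2]{K24} proved for $\theta=1$ and every starting point $\omega$ that
\begin{equation}\label{face}
\P_\omega(X(t)\in\Omega_0\text{ for all }t>0)=1,\qquad \Omega_0=\{\gamma=0\}.
\end{equation}
For other $\theta$ his proof is conditional on two conjectures about $\M$. The present paper asks which part of $\Omega_0$ is actually used. There are two natural forms of this question.

The first concerns the other faces. Schmuland \cite{Sch91} found when the Ethier--Kurtz diffusion reaches states with finitely many positive coordinates. Feng and Sun \cite[Theorem 2.4]{FS09} showed that Petrov's diffusion with parameters $(a,\tau)$ reaches states with exactly $k$ positive coordinates if and only if $\tau+ak<1$. Forman, Rizzolo, Shi and Winkel \cite{FRSW20} computed the dimension $1-\tau-ak$ of the set of such times for a related measure-valued diffusion. On the Thoma simplex the coordinates also repel each other. Collision times of finite systems with such a repulsion are studied in \cite{HA21}, \cite{AHM25}.

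The second concerns the size of the coordinates. For $\theta=1$, Borodin and Olshanski \cite[Theorem V]{BO98} showed that $\alpha_k^{1/k}$ and $\beta_k^{1/k}$ converge $\M$-almost surely to an explicit constant. This describes $X(t)$ at a fixed time, and one may ask what holds at all times at once.

We answer both questions for all $\theta>0$.

\subsection{Main results}

The pair $(z,z')$ is always \emph{admissible}: either $z'=\bar z\notin\R$, or $\theta$ is rational and $z,z'$ lie in the same component of $\R\setminus(\Z+\theta\Z)$. Put
$$
\tau=\frac{zz'}\theta,\qquad \zeta=\frac{z+z'}2,\qquad u=-\frac{(z-z')^2}4,\qquad u_0=-\operatorname{dist}(\zeta,\Z+\theta\Z)^2 .
$$
Then $(z+c)(z'+c)=(\zeta+c)^2+u$, and admissibility means that $\zeta$ and $u$ are real and $u>u_0$.

An \emph{open face} of $\Omega$ is a nonempty set obtained by turning some of the inequalities $\alpha_i\geq\alpha_{i+1}$, $\beta_j\geq\beta_{j+1}$, $\gamma\geq0$ into equalities and making the others strict. The open faces partition $\Omega$. An open face $S$ determines the numbers $N,M\leq\infty$ of positive $\alpha$- and $\beta$-coordinates. It also determines the \emph{clusters}, that is, the maximal groups of $k\geq2$ equal positive coordinates of the same kind. The \emph{weight} of a cluster of size $k$ is $(k-1)(1+\theta k)/2$ for an $\alpha$-cluster and $(k-1)(1+k/\theta)/2$ for a $\beta$-cluster. Define the \emph{index}
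$$
\kappa(S)=(\text{total weight of the clusters})+
\begin{cases}
0,&\gamma=0,\ N=M=\infty,\\
\tau_{N,M},&\gamma=0,\ N,M<\infty,\\
\infty,&\text{otherwise},
\end{cases}
$$
where
$$
\tau_{N,M}=\theta^{-1}(z-\theta N+M)(z'-\theta N+M)\geq\theta^{-1}(u-u_0)>0 .
$$
For $S\subset\Omega$ let $\calT(S)=\{t>0: X(t)\in S\}$.

\begin{theo}\label{faces}
For every $\theta>0$, admissible $(z,z')$ and $\omega\in\Omega$, the following holds $\P_\omega$-almost surely for all open faces $S$ simultaneously.
\begin{enumerate}
\item[(i)] If $\kappa(S)\geq1$, then $\calT(S)$ is empty.
\item[(ii)] If $\kappa(S)<1$, then $\calT(S)$ is unbounded and has Hausdorff dimension $1-\kappa(S)$ in every open interval that it meets.
\end{enumerate}
\end{theo}

The case $\gamma>0$ of (i) is \eqref{face}. The theorem also says that positive $\alpha$-coordinates collide if and only if $\theta<1/2$, that positive $\beta$-coordinates collide if and only if $\theta>2$, and that at no positive time is one sequence finite and the other infinite. As an example, for $\theta=1$ and $z=\frac12+\mathrm iy$ the process visits finite-dimensional faces if and only if $y^2<3/4$.

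To describe the decay of the coordinates, put
$$
\na(s)=\#\{i:\alpha_i>e^{-s}\},\qquad \nb(s)=\theta^{-1}\#\{j:\beta_j>e^{-s}\},
$$
and write $\na_t(s),\nb_t(s)$ for these functions evaluated at $X(t)$. We say that a point has \emph{density} $\rho$ if $\na(s)/s$ and $\nb(s)/s$ both tend to $\rho$. Equivalently, $\alpha_k^{1/k}\to e^{-1/\rho}$ and $\beta_k^{1/k}\to e^{-1/(\theta\rho)}$, where $e^{-1/0}=0$. For $v>u_0$ and $\rho\geq0$ define
\begin{align*}
\Phi(v)&=\begin{cases}2\pi\sqrt v,&\theta\text{ irrational},\\
q^{-1}\log\big(2\cosh(2\pi q\sqrt v)-2\cos(2\pi q\zeta)\big),&\theta=p/q\text{ in lowest terms},\end{cases}\\
I(\rho)&=\sup_{v>u_0}\Big(\rho\big(\Phi(v)-\Phi(u)\big)-\frac{v-u}\theta\Big).
\end{align*}
In the rational case $\Phi'(v)=q^{-1}\sum_{c\in q^{-1}\Z}((\zeta+c)^2+v)^{-1}$. So in both cases $\Phi'$ decreases strictly from $\infty$ to $0$, and $\Phi(v)\to\infty$ as $v\to\infty$. Hence $I$ is convex and continuous on $[0,\infty)$, tends to infinity, and vanishes only at $\rho_0=1/(\theta\Phi'(u))$. Write
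$$
\{\rho\geq0: I(\rho)\leq1\}=[\rho_-,\rho_+].
$$

\begin{theo}\label{rates}
For every $\theta>0$, admissible $(z,z')$ and $\omega\in\Omega$, the following holds $\P_\omega$-almost surely for all compact intervals $J\subset(0,\infty)$ of positive length.
\begin{enumerate}
\item[(i)] As $s\to\infty$,
$$
\frac1s\max_{t\in J}\na_t(s)\to\rho_+,\qquad \frac1s\min_{t\in J}\na_t(s)\to\rho_-,\qquad \frac1s\max_{t\in J}|\na_t(s)-\nb_t(s)|\to0 .
$$
\item[(ii)] Simultaneously for all $\rho\in[\rho_-,\rho_+]$, the set $\{t\in J: X(t)\text{ has density }\rho\}$ is nonempty and has Hausdorff dimension $1-I(\rho)$.
\end{enumerate}
\end{theo}

Thus $(\max_{t\in J}\alpha_k(t))^{1/k}\to e^{-1/\rho_+}$, which strengthens \eqref{face} to an exponential bound with the best constant. For irrational $\theta$,
$$
I(\rho)=\frac{(\pi\theta\rho-|\operatorname{Im}z|)^2}\theta,\qquad \rho_\pm=\frac{\max(|\operatorname{Im}z|\pm\sqrt\theta,\,0)}{\pi\theta}.
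$$
For $\theta=1$ the value $\rho_0$ agrees with \cite[Theorem V]{BO98}.

Theorem \ref{faces} rests on a local comparison with squared Bessel processes, a familiar method for collision problems \cite{HA21}, \cite{AHM25}. For Theorem \ref{rates} we vary $u$ while keeping $\zeta$ fixed. On Young diagrams this tilts the $z$-measure exponentially by the length of the diagonal, which yields the large deviations of $\na(s)$. The upper bounds then follow from the Dirichlet form computed in \cite{K24}. For the lower bounds we let $u$ depend on the size of the diagram. The idea of treating a whole spectrum, endpoints included, by inhomogeneous martingales is taken from the work of Attia and Barral \cite{AB13} on branching random walks.

\subsection{Notation and layout of the paper}

Constants $C$ may change from line to line. They depend only on $z,z',\theta$ and on the objects fixed in the statement at hand. We write $\log_+x=\log\max(x,1)$, and $\Bin(n,r)$ for a binomial random variable. Events $E_n$ hold \emph{with overwhelming probability} (w.o.p.) if the probability that $E_n$ fails is $O(n^{-B})$ for every $B$.

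Section \ref{background} collects the known results that we use. Section \ref{local} studies the process near a face. Section \ref{diagonal} compares $\na$ and $\nb$ with the diagonal of a random Young diagram. Theorem \ref{rates} is proved in Sections \ref{upper} and \ref{lower}, and Theorem \ref{faces} in Section \ref{final}.

\section{Background on the processes and the Young graph}\label{background}

\subsection{The diffusion}

For $\omega\in\Omega$ let $\nu=\sum\alpha_i\delta_{\alpha_i}+\sum\beta_j\delta_{-\theta\beta_j}+\gamma\delta_0$ and $q_k=\int x^k\nu(dx)$. The pre-generator of $X$ acts on $\R[q_1,q_2,\dots]$ by
\begin{multline}\label{gen}
A=\sum_{k,l\geq1}(k+1)(l+1)(q_{k+l}-q_kq_l)\frac{\partial^2}{\partial q_k\partial q_l}
+\sum_{k\geq1}(k+1)\big(((1-\theta)k+2\zeta)q_{k-1}-(k+\tau)q_k\big)\frac\partial{\partial q_k}\\
+\theta\sum_{k,l\geq0}(k+l+3)q_kq_l\frac\partial{\partial q_{k+l+2}}.
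\end{multline}
We also write $A$ for its closure in $C(\Omega)$, and put $2\Gamma(f,g)=A(fg)-fAg-gAf$. By \cite[Section 9]{Olsh09}, $X$ is a Feller process with continuous paths, reversible and ergodic with respect to $\M$. The space $L^2(\M)$ is the orthogonal sum of eigenspaces $W_m$, $m=0,2,3,\dots$, with eigenvalues $-e_m$, where $e_m=m(m-1+\tau)$, and $W_0$ consists of the constants. We denote by $f_m$ the projection of $f$ to $W_m$. The measure $\M$ has full support \cite{Olsh18}, so the Dirichlet form $\calE$ of $X$ is regular.

For every $\omega$ and $s>0$ the law of $X(s)$ under $\P_\omega$ is absolutely continuous with respect to $\M$ \cite[Theorem 17]{K18}. As in \cite{Eth14}, the Markov property at rational times $s>0$ shows that \emph{it is enough to prove Theorems \ref{faces} and \ref{rates} under the stationary law $\P_\M$}.

Substituting $(-\theta)^kq_k$ for $q_k$ in \eqref{gen} shows that exchanging $\alpha$ and $\beta$ turns $X_{z,z';\theta}$ into $X_{-z/\theta,-z'/\theta;1/\theta}$. We refer to this as \emph{duality}.

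\begin{theo}[{\cite[Theorems 5.3 and 6.2]{K24}}]\label{kor}
Suppose that $\M$-almost every point lies in $\Omega_0$ and has no clusters. Then \eqref{face} holds. Moreover, every polynomial $f$ in finitely many of the coordinates $x_i\in\{\alpha_1,\beta_1,\alpha_2,\beta_2,\dots\}$ lies in the domain of $\calE$, and
$$
\calE(f,f)=\int\Big(\sum_ix_i(\partial_if)^2-\Big(\sum_ix_i\partial_if\Big)^2\Big)d\M .
$$
\end{theo}

By polynomial approximation the formula extends to $C^1$ functions of finitely many coordinates. The hypothesis will be verified in Section \ref{local}.

\begin{lem}\label{maximal}
If $f$ is a continuous function in the domain of $\calE$ and $h>0$, then
$$
\P_\M\big(f(X(t))>1\text{ for some }t\leq h\big)\leq e\big(\|f\|_{L^2(\M)}^2+h\,\calE(f,f)\big).
$$
\end{lem}
\begin{proof}
Rescale time so that $h=1$. Let $\sigma$ be the hitting time of the open set $\{f>1\}$ and let $\calE_1=\calE+\langle\cdot,\cdot\rangle_\M$. By \cite[Lemmas 2.1.1 and 4.2.1]{FOT10}, $p(\omega)=\E_\omega e^{-\sigma}$ is the equilibrium potential of this set, and $\int p\,d\M=\calE_1(p,1)=\operatorname{Cap}\{f>1\}\leq\calE_1(f,f)$. Now apply Markov's inequality.
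\end{proof}

\subsection{Random Young diagrams}

Let $P_\lambda$ be the Jack symmetric function with parameter $\theta$ (Macdonald's parameter is $1/\theta$). It is evaluated at $\omega\in\Omega$ by $p_k\mapsto q_{k-1}$. Define $\dim\lambda$ by $p_1^n=\sum_{|\lambda|=n}\dim\lambda\,P_\lambda$. Then
$$
\dim\lambda=\frac{n!}{\prod_{\square\in\lambda}(\mathrm{arm}(\square)+\theta\,\mathrm{leg}(\square)+1)}\leq\frac{n!}{\prod_i\lambda_i!}.
$$
Each $\omega$ defines a random sequence of diagrams $\lambda(1)\subset\lambda(2)\subset\cdots$ with $|\lambda(n)|=n$, see \cite{KOO}, \cite{Olsh09}. We denote its law by $\bP^\omega$. We have $\bP^\omega(\lambda(n)=\lambda)=\dim\lambda\,P_\lambda(\omega)$, and given $\lambda(n)$ the law of the earlier diagrams does not depend on $\omega$. Transposing the diagrams corresponds to duality. Let $\bP$ be the joint law of $\omega\sim\M$ and the sequence, and let $\calF_n=\sigma(\lambda(1),\dots,\lambda(n))$.

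The content of the box $\square=(i,j)$ is $c(\square)=(j-1)-\theta(i-1)$. The probability $\bP(\lambda(n)=\lambda)$ equals $(\tau)_n^{-1}\prod_{\square\in\lambda}(z+c(\square))(z'+c(\square))$ times a factor independent of $z,z'$, see \cite[Sections 3 and 4]{K18}. So for another admissible pair, with parameters $\tilde\zeta,\tilde u,\tilde\tau$, the density of the corresponding law with respect to $\bP$ on $\calF_n$ is the martingale
\begin{equation}\label{density}
Z_n=\frac{(\tau)_n}{(\tilde\tau)_n}\prod_{\square\in\lambda(n)}\frac{(\tilde\zeta+c(\square))^2+\tilde u}{(\zeta+c(\square))^2+u},\qquad\text{where}\quad \log\frac{(\tau)_n}{(\tilde\tau)_n}=(\tau-\tilde\tau)\log n+O(1).
\end{equation}

By \cite[Lemma 13 and the proof of Proposition 15]{K18}, the operator on $L^2(\M)$ with kernel
$$
\sum_{|\lambda|=n}\frac{\bP^\omega(\lambda(n)=\lambda)\,\bP^{\omega'}(\lambda(n)=\lambda)}{\bP(\lambda(n)=\lambda)}
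$$
acts on $W_m$ as the scalar $c_{n,m}=\prod_{j=0}^{m-1}\frac{n-j}{n+\tau+j}$. Its quadratic form is $f\mapsto\bE(\bE[f(\omega)|\calF_n])^2$. Since $1-c_{n,m}\leq\min(1,e_m/n)$, for $0<\xi\leq1$ we get
\begin{equation}\label{approx}
\bE\big(f(\omega)-\bE[f(\omega)|\calF_n]\big)^2=\sum_m(1-c_{n,m})\|f_m\|^2\leq n^{-\xi}\sum_me_m^\xi\|f_m\|^2 .
\end{equation}

\section{The process near a face}\label{local}

For $g\in C^2[-\theta,1]$ put $f(x)=\int_0^xg$ and
$$
F_g=\int\frac{f(x)}x\,\nu(dx)=\sum_if(\alpha_i)-\theta^{-1}\sum_jf(-\theta\beta_j)+\gamma g(0).
$$
Let $h(x)=(g(x)-g(0))/x$, and let $h[x,y]=(h(x)-h(y))/(x-y)$, with $h[x,x]=h'(x)$.

\begin{lem}
Polynomials in the functions $F_g$ lie in the domain of $A$, the operator $\Gamma$ is a derivation in each argument on them, and
\begin{align}
AF_g&=\int\big((1-\theta-x)g'(x)+(2\zeta-\tau x)h(x)\big)\nu(dx)+\theta\iint h[x,y]\,\nu(dx)\nu(dy),\label{AF}\\
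\Gamma(F_g,F_{\tilde g})&=\int g\tilde g\,d\nu-\int g\,d\nu\int\tilde g\,d\nu .\label{GF}
\end{align}
\end{lem}
\begin{proof}
For $g=(k+1)x^k$ we have $F_g=q_k$, and the formulas restate \eqref{gen}. The function $F_g$ and both right-hand sides depend continuously on $g,\tilde g\in C^2$ in the supremum norm on $\Omega$. Approximate by polynomials and use that $A$ is closed.
\end{proof}

For any polynomial $V$ in the $F_g$, the process $V(X(t))$ is therefore a continuous semimartingale with drift $AV\,dt$ and quadratic variation $2\Gamma(V,V)\,dt$.

\begin{lem}\label{gamma0}
$\M(\Omega_0)=1$.
\end{lem}
\begin{proof}
Take $\chi\in C_c^\infty(\R)$ with $\chi(0)=0$ and $\chi'(0)=1$, and let $g(x)=\varepsilon x\chi(x/\varepsilon)$. Then $h$ and $g'$ are $O(\varepsilon)$. As $\varepsilon\to0$, the function $h[x,y]$ stays bounded and tends to the indicator of $\{x=y=0\}$. So $0=\int AF_g\,d\M\to\theta\int\gamma^2d\M$.
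\end{proof}

We use two kinds of \emph{strata} $\Sigma\subset\Omega$; there are countably many of each.
\begin{itemize}
\item[(a)] An open face with $\gamma=0$ and $N,M<\infty$. Its index $\kappa$ was defined above.
\item[(b)] The set of points at which finitely many prescribed groups of indices (at least one group) are clusters, with no condition on the other coordinates. Its index $\kappa$ is the total weight of these clusters.
\end{itemize}

\begin{lem}\label{V}
Every point $\omega^*$ of a stratum $\Sigma$ of index $\kappa$ has an open neighborhood $U$ and a polynomial $V$ in the functions $F_g$ such that $\Sigma\cap U=\{V=0\}\cap U$ and, on $U$,
$$
0\leq V\leq\tfrac12,\qquad \Gamma(V,V)=V(1-V),\qquad AV=\kappa+O(\sqrt V).
$$
\end{lem}
\begin{proof}
We take $U$ so small that each nonzero coordinate involved in the definition of $\Sigma$ stays separated from zero and from all coordinates that differ from it at $\omega^*$. The function $V$ will be a sum of one term for each cluster and, in case (a), one further term.

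\emph{Clusters.} Let $\mathcal C$ be an $\alpha$-cluster of size $k$. For smooth $\varphi$, the sum $\sum_{i\in\mathcal C}\varphi(\alpha_i)$ coincides on $U$ with some $F_g$, where $f$ is a cut-off of $\varphi$ near the value of the cluster. Put $y_i=\sqrt{\alpha_i}$, let $\bar y$ be the average of $y_i$ over $\mathcal C$, and set
$$
V_{\mathcal C}=\sum_{i\in\mathcal C}(y_i-\bar y)^2=\sum_{i\in\mathcal C}\alpha_i-\frac1k\Big(\sum_{i\in\mathcal C}\sqrt{\alpha_i}\Big)^2 .
$$
Suppose that the $\alpha_i$, $i\in\mathcal C$, are distinct; such points are dense in $U$. For $g$ as above, the double integral in \eqref{AF} is
$$
\sum_{i\in\mathcal C}\Big(\alpha_ig'(\alpha_i)-g(\alpha_i)+2g(\alpha_i)\int_{y\neq\alpha_i}\frac{\nu(dy)}{\alpha_i-y}\Big).
$$
So $A$ acts on polynomials in these $F_g$ as
$$
\sum_{i,j\in\mathcal C}(\delta_{ij}\alpha_i-\alpha_i\alpha_j)\partial_i\partial_j+\sum_{i\in\mathcal C}\Big(b_i+2\theta\sum_{j\in\mathcal C\setminus\{i\}}\frac{\alpha_j}{\alpha_i-\alpha_j}\Big)\partial_i ,
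$$
with $b_i$ bounded on $U$. The operator $\sum\alpha_i\alpha_j\partial_i\partial_j$ kills $V_{\mathcal C}$, which is homogeneous of degree one. Next,
$$
\partial_iV_{\mathcal C}=1-\frac{\bar y}{y_i}=O(\sqrt{V_{\mathcal C}}),\qquad
\alpha_i\partial_i^2V_{\mathcal C}=\frac{\bar y}{2y_i}-\frac1{2k},\qquad
\alpha_j\frac{\partial_iV_{\mathcal C}-\partial_jV_{\mathcal C}}{\alpha_i-\alpha_j}=\frac{\bar y\,y_j}{y_i(y_i+y_j)}=\frac12+O(\sqrt{V_{\mathcal C}}).
$$
Hence $AV_{\mathcal C}=\frac{k-1}2+\theta\binom k2+O(\sqrt{V_{\mathcal C}})$, and the constant is the weight of $\mathcal C$. By continuity this holds on all of $U$. The $\beta$-clusters are covered by duality.

\emph{The remaining mass.} In case (a) put $r=1-\sum_{i\leq N}\alpha_i-\sum_{j\leq M}\beta_j$. On $U$ we have $r=F_g$, where $f(x)=x$ near $0$ and $f=0$ near the atoms of $\nu$ at $\omega^*$. Then $h=0$ near $0$, and $h=-1/x$ near those atoms. With $Q=N-M/\theta$, formula \eqref{AF} gives
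$$
Ar=\tau-2\zeta Q+\theta Q^2+O(r)=\tau_{N,M}+O(r).
$$

Let $V=\sum V_{\mathcal C}$ in case (b) and $V=r+\sum V_{\mathcal C}$ in case (a). By \eqref{GF} and the chain rule, $\Gamma(V,V)$ is the variance under $\nu$ of a function $G$. This function equals $1-\bar y/y_i$ at the atoms of the prescribed clusters, equals $1$ near zero in case (a), and vanishes at the other atoms. Thus $\int G^2d\nu=\int G\,d\nu=V$. Shrinking $U$ gives $V\leq\frac12$.
\end{proof}

\begin{prop}\label{strata}
Let $\Sigma$ be a stratum of index $\kappa$. Then $\P_\M$-almost surely, $\calT(\Sigma)$ is empty if $\kappa\geq1$. If $\kappa<1$, it is unbounded and has dimension $1-\kappa$ in every open interval that it meets.
\end{prop}
\begin{proof}
Start $X$ in a neighborhood $U$ from Lemma \ref{V}, and run $Y=V(X)$ until $X$ leaves $U$. After the bi-Lipschitz time change $ds=\frac12(1-Y)dt$ we have
$$
dY=(2\kappa+\varphi_s\sqrt Y)\,ds+2\sqrt Y\,dB_s ,
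$$
where $\varphi$ is bounded and adapted and $B$ is a Brownian motion on an extended probability space. Continue $Y$ after the exit time with $\varphi=0$. By Girsanov's theorem, on each bounded time interval the law of $Y$ is equivalent to that of a squared Bessel process of dimension $2\kappa$.

If $\kappa\geq1$, that process has no zeros at positive times. If $0<\kappa<1$, its zero set is, from the first zero on, the closed range of a stable subordinator of index $1-\kappa$ (see \cite[Chapters XI and XII]{RY99}). This set has dimension $1-\kappa$ in every open interval that it meets. Covering $\Sigma$ by countably many sets $U$ and restarting at all rational times proves everything except unboundedness.

Let $\kappa<1$ and start from $\omega^*\in\Sigma$. Then $Y(0)=0$ and the zeros of $Y$ accumulate at $0$. So for some $s>0$ the process visits $\Sigma$ after time $s$ with positive probability. By absolute continuity of $X(s)$, a visit has positive probability under $\P_\M$. By ergodicity, visits occur at arbitrarily large times.
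\end{proof}

In particular each $\calT(\Sigma)$ is Lebesgue null, so $\M(\Sigma)=0$. Together with Lemma \ref{gamma0}, this verifies the hypothesis of Theorem \ref{kor} for all $\theta>0$.

\section{The diagonal of a random Young diagram}\label{diagonal}

Put $d(\lambda)=\max\{k\geq0:\lambda_k\geq\theta k\}$, with $\lambda_0=\infty$, and $d_n=d(\lambda(n))$. We first find the large deviations of $d_n$, and then show that $d_n$ is close to both $\na(\log n)$ and $\nb(\log n)$.

\subsection{Change of parameters}

\begin{lem}\label{content}
Let $\psi(c)=O(1/(1+c^2))$ on $\Z+\theta\Z$. For any diagram $\lambda$, with $d=d(\lambda)$,
$$
\sum_{\square\in\lambda}\psi(c(\square))=\sum_{i=0}^{d-1}\sum_{j\in\Z}\psi(j-\theta i)+O(\log(d+2))=O(d+1).
$$
\end{lem}
\begin{proof}
The two sums differ by the positions $(i,j)\notin\lambda$ with $1\leq i\leq d$, $j\in\Z$, and by the boxes of $\lambda$ below row $d$. Since $\lambda_i\geq\theta d$ for $i\leq d$, row $i$ contributes $O(\frac1i+\frac1{d-i+1})$ to the first group. The second group lies in the columns $j<\theta(d+1)$, and column $j$ contributes $O(1/(1+\max(\theta d-j,0)))$.
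\end{proof}

For $v>u_0$ let $Z_n^v$ be the density \eqref{density} with $\tilde\zeta=\zeta$ and $\tilde u=v$.

\begin{prop}
For every $v>u_0$ and $\varepsilon>0$ there is a constant $C$ such that for all $n$
\begin{equation}\label{tilt}
\Big|\log Z_n^v-\big(\Phi(v)-\Phi(u)\big)d_n+\frac{v-u}\theta\log n\Big|\leq\varepsilon d_n+C .
\end{equation}
\end{prop}
\begin{proof}
Apply Lemma \ref{content} to $\psi(c)=\log\frac{(\zeta+c)^2+v}{(\zeta+c)^2+u}$. The product formula for the sine gives
$$
\sum_{j\in\Z}\psi(j-\theta i)=\log\frac{2\cosh2\pi\sqrt v-2\cos2\pi(\zeta-\theta i)}{2\cosh2\pi\sqrt u-2\cos2\pi(\zeta-\theta i)}.
$$
The average of this over $0\leq i<d$ tends to $\Phi(v)-\Phi(u)$. For irrational $\theta$ this follows from equidistribution and the identity $\int_0^1\log(2\cosh b-2\cos2\pi y)\,dy=b$ for $b>0$. For $\theta=p/q$ it follows from
$$
\prod_{i=0}^{q-1}\big(2\cosh b-2\cos(y+2\pi i/q)\big)=2\cosh qb-2\cos qy .\qedhere
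$$
\end{proof}

Recall that $\bE Z_n^v=1$ and that $\Phi$ is unbounded. So \eqref{tilt} gives, for each $s>0$, a constant $C_s$ with
\begin{equation}\label{expmoment}
\bE e^{sd_n}\leq C_sn^{C_s}.
\end{equation}
Markov's inequality for $Z_n^v$, optimized over $v\geq u$ and over $v\leq u$ respectively, gives
\begin{equation}\label{ldp}
\begin{aligned}
\bP(d_n\geq\rho\log n)&\leq n^{-I(\rho)+o(1)}&&\text{for }\rho\geq\rho_0,\\
\bP(d_n\leq\rho\log n)&\leq n^{-I(\rho)+o(1)}&&\text{for }0\leq\rho\leq\rho_0.
\end{aligned}
\end{equation}

\subsection{Rows and coordinates}

Put $r_{k,l}=1-\sum_{i\leq k}\alpha_i-\sum_{j\leq l}\beta_j$. Part (i) below uses the comparison with a multinomial law that is standard for Schur functions \cite{KW01}.

\begin{lem}\label{rows}
Let $\omega\in\Omega$ and $n\geq2$. The following statements, and their duals for columns, hold under $\bP^\omega$.
\begin{enumerate}
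\item[(i)] For $k\geq1$ and $s>0$, the probability that $\lambda_k(n)<n\alpha_k-s\sqrt{n\alpha_k}$ is at most $n^{Ck^2}e^{-s^2/2}$.
\item[(ii)] For $k,l\geq0$, the row $\lambda_{k+1}(n)$ is stochastically dominated by $l+\Bin(n,r_{k,l})$.
\end{enumerate}
\end{lem}
\begin{proof}
We use standard properties of Jack functions from \cite[Chapter VI, \S\S7, 10]{Mac95}. Split the parameters $\alpha_i,\beta_j,\gamma$ into two groups $\omega',\omega''$, of total masses $r$ and $1-r$. These define specializations with $p_1=r$ and $p_1=1-r$. For $|\lambda|=n$ consider the weights
$$
\dim\lambda\;P_\mu(\omega')P_{\lambda/\mu}(\omega'').
$$
A skew Jack function of a single $\alpha$-parameter is nonnegative and supported on horizontal strips. For a single $\beta$-parameter the same holds with vertical strips. General specializations are limits of finite ones, so the weights are nonnegative. Their sum over $\mu$ is $\bP^\omega(\lambda(n)=\lambda)$. Expanding $(p_1(x)+p_1(y))^n$ in the basis $P_\mu(x)$ shows that their sum over $\lambda$ is
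\begin{equation}\label{mu}
\binom n{|\mu|}\dim\mu\;P_\mu(\omega')(1-r)^{n-|\mu|}.
\end{equation}
This couples $\lambda(n)$ with a diagram $\mu\subset\lambda(n)$ such that $|\mu|\sim\Bin(n,r)$.

For (ii) take $\omega''=(\alpha_1,\dots,\alpha_k;\beta_1,\dots,\beta_l)$. Then $\lambda(n)$ is obtained from $\mu$ by adding $k$ horizontal and $l$ vertical strips, so $\lambda_{k+1}(n)\leq\mu_1+l\leq|\mu|+l$.

For (i) take $\omega'=(\alpha_1,\dots,\alpha_k)$. The monomials of $P_\mu$ have nonnegative coefficients and are dominated by $\mu$, so $P_\mu(\omega')\leq P_\mu(1^k)\prod\alpha_i^{\mu_i}$. Also
$$
P_\mu(1^k)=\prod_{1\leq i<j\leq k}\frac{(\theta(j-i+1))_{\mu_i-\mu_j}}{(\theta(j-i))_{\mu_i-\mu_j}}\leq n^{Ck^2}.
$$
Hence \eqref{mu} is at most $n^{Ck^2}$ times the multinomial probability of $(\mu_1,\dots,\mu_k,n-|\mu|)$ with parameters $(\alpha_1,\dots,\alpha_k,1-r)$. Now apply Chernoff's bound to $\Bin(n,\alpha_k)$.
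\end{proof}

\begin{prop}\label{compare}
Fix $\eta>0$. Under $\bP$, the following hold w.o.p.:
\begin{enumerate}
\item[(a)] $\sup_i|\lambda_i(n)/n-\alpha_i|\leq n^{-1/3}$;
\item[(b)] $|\na(s)-d_n|\leq\eta\log n$ and $|\nb(s)-d_n|\leq\eta\log n$ whenever $|s-\log n|\leq4$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $L=\log n$, $K=\lfloor L^{5/4}\rfloor$, $\lambda=\lambda(n)$ and $D(s)=\max(\na(s),\nb(s))$. By \eqref{expmoment},
\begin{equation}\label{dK}
(1+\theta)(d_n+2)\leq K\qquad\text{w.o.p.}
\end{equation}

\emph{Step 1: the small coordinates.} Fix a small $\delta>0$. For large $k$ put $m=\lceil e^{2\delta k}\rceil$ and $k'=\min(k,\lfloor k/\theta\rfloor)$. If $\alpha_k>e^{-\delta k}$, then by Lemma \ref{rows}(i) we have $\lambda_k(m)\geq m\alpha_k/2\geq\theta k$ with $\bP^\omega$-probability at least $1/2$. If $\beta_k>e^{-\delta k}$, we likewise get $\lambda'_k(m)\geq k/\theta$. In both cases $d_m\geq k'$. So, if $\delta$ is small enough, \eqref{expmoment} gives
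$$
\M\big(\max(\alpha_k,\beta_k)>e^{-\delta k}\big)\leq2\,\bP(d_m\geq k')\leq Cm^Ce^{-k'}\leq Ce^{-\delta k}.
$$
Summing over $k\geq K$ and using Lemma \ref{gamma0}, we get
\begin{equation}\label{tail}
r_{K-1,K-1}\leq n^{-2}\qquad\text{w.o.p.}
\end{equation}
Below, Lemma \ref{rows} is applied conditionally on a point $\omega$ satisfying \eqref{tail}.

\emph{Step 2: proof of (a).} For $i\leq K$ we have $r_{i-1,K}\leq K\alpha_i+n^{-2}$. Also $\Bin(n,r)\geq2nr+K$ has probability at most $2^{-K}$. So Lemma \ref{rows}, with $s=L^2$, shows that w.o.p.
\begin{equation}\label{two}
\tfrac12(n\alpha_i-L^4)\leq n\alpha_i-L^2\sqrt{n\alpha_i}\leq\lambda_i\leq2K(n\alpha_i+2)\qquad\text{for all }i\leq K,
\end{equation}
and the same holds for $\lambda_i'$ and $\beta_i$. Now $\sum_{i\leq K}(\lambda_i+\lambda'_i)\leq n+K^2$, while $\sum_{i\leq K}n(\alpha_i+\beta_i)\geq n-1$. The lower bounds in \eqref{two} therefore force $\lambda_i=n\alpha_i+O(KL^2\sqrt n)$ for $i\leq K$. For $i>K$ we have $\lambda_i\leq\lambda_K$ and $\alpha_i\leq n^{-2}$. This proves (a).

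\emph{Step 3: comparison of $d_n$ with $D$.} We claim that w.o.p.
\begin{equation}\label{sandwich}
D(L-\sqrt L)-1\leq d_n\leq D(L+\sqrt L)+\eta L .
\end{equation}
By \eqref{tail} and \eqref{two}, fewer than $K$ coordinates of each kind exceed $e^{\sqrt L}/n$, and the corresponding rows and columns are longer than $(\theta+1/\theta)K$. This gives the lower bound.

For the upper bound take $k=\na(L+\sqrt L)$ and $l=\theta\nb(L+\sqrt L)$. Then $r_{k,l}\leq2Ke^{-\sqrt L}/n+n^{-2}\leq1/n$. Since $\Bin(n,1/n)\geq j$ has probability at most $1/j!$, Lemma \ref{rows}(ii) gives $\lambda_{k+1}\leq l+\theta\eta L$ w.o.p. If $d_n>k$, then $\theta d_n\leq\lambda_{k+1}$, and \eqref{sandwich} follows.

\emph{Step 4: $D$ varies slowly.} Put $n_j=\lceil ne^{j\sqrt L}\rceil$. Fix $B>0$ and choose $v$ with $\Phi(v)-\Phi(u)>2B/\eta$. The ratio $Z^v_{n_4}/Z^v_{n_{-4}}$ has mean one. So, outside an event of probability $O(n^{-B})$, this ratio is at most $n^B$ and, by \eqref{expmoment}, $d_{n_4}=O(L)$. Then \eqref{tilt} gives
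$$
\big(\Phi(v)-\Phi(u)\big)(d_{n_4}-d_{n_{-4}})\leq BL+o(L).
$$
As $B$ is arbitrary, $d_{n_4}-d_{n_{-4}}\leq\eta L$ w.o.p. Applying \eqref{sandwich} at the sizes $n_{\pm4}$, we obtain w.o.p.
\begin{equation}\label{slow}
|D(s)-d_n|\leq2\eta L\qquad\text{for }|s-L|\leq2\sqrt L .
\end{equation}

\emph{Step 5: balance between $\alpha$ and $\beta$.} Let $T=\sum_{\square\in\lambda}c(\square)/(1+c(\square)^2)$. Let $Z_n^\pm$ be the density \eqref{density} with $\tilde\zeta=\zeta\pm\frac12$ and $\tilde u=1$. The logarithm of the factor attached to a box of content $c$ is $\pm c/(1+c^2)+O(1/(1+c^2))$. By Lemma \ref{content},
$$
\log Z_n^\pm=\pm T+O(d_n+L).
$$
By Markov's inequality $Z_n^\pm\leq e^K$ w.o.p., so $T=O(K)$ w.o.p.

On the event \eqref{dK}, the boxes of positive content lie in the first $K$ rows and those of negative content in the first $K$ columns. Sum the former along rows, where the contents have step $1$, and the latter along columns, where they have step $\theta$. This gives
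$$
T=\sum_{i\leq K}\big(\log_+\lambda_i-\theta^{-1}\log_+\lambda'_i\big)+O(K\log K).
$$
By \eqref{two}, $\log_+\lambda_i=\log_+(n\alpha_i)+O(\log L)$, and similarly for columns. By \eqref{tail}, $\sum_{i\leq K}\log_+(n\alpha_i)=\int_0^L\na(s)\,ds$, and similarly for $\nb$. Hence w.o.p.
$$
\Big|\int_0^L(\na(s)-\nb(s))\,ds\Big|\leq CK\log K=o(L^{3/2}).
$$
Apply this at the sizes $n_{-2}$ and $n_{-1}$. The integral of $\na-\nb$ over $[\log n_{-2},\log n_{-1}]$ is then $o(L^{3/2})$. This interval lies in $[L-2\sqrt L,L-4]$ and has length $\sim\sqrt L$. If $\na(L-4)<d_n-3\eta L$, then \eqref{slow} gives $\nb=D\geq\na+\eta L$ on the whole interval, a contradiction. The same argument applies to $\nb(L-4)$. With \eqref{slow} and monotonicity, this proves (b) with $3\eta$ in place of $\eta$.
\end{proof}

By \eqref{ldp}, Proposition \ref{compare}(b) and the Borel--Cantelli lemma along $n=2^\ell$,
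\begin{equation}\label{typical}
\M\text{-almost every point has density }\rho_0>0 .
\end{equation}

\section{Bounds that hold at all times}\label{upper}

Fix $s\geq1$. An \emph{$s$-condition} is an inequality $\mathsf c(s+1)\geq k$ or $\mathsf c(s)\leq k$, where $\mathsf c\in\{\na,\nb\}$ and $k\in\R$. Its \emph{relaxation} is $\mathsf c(s+2)\geq k$ or $\mathsf c(s-1)\leq k$ respectively.

\begin{lem}\label{hit}
Let $B\subset\Omega$ be defined by one or two $s$-conditions, and let $B'$ be defined by their relaxations. Under $\P_\M$, the probability that $X$ visits $B$ during a given time interval of length $e^{-s}$ is at most $C\M(B')$, where $C$ is an absolute constant.
\end{lem}
\begin{proof}
A nontrivial $s$-condition says that a certain coordinate $x$ satisfies $x>e^{-s-1}$, or that it satisfies $x\leq e^{-s}$. Its relaxation says that $x>e^{-s-2}$, or that $x\leq e^{-s+1}$. Let $f$ be twice a product of fixed smooth cut-off functions of $e^sx$, so that $f=2$ on $B$ and $f$ is supported in $B'$. Each derivative $\partial f/\partial x$ is $O(e^s)$ and vanishes unless $x\leq e^{-s+1}$. By Theorem \ref{kor}, $\calE(f,f)\leq Ce^s\M(B')$. Apply Lemma \ref{maximal} with $h=e^{-s}$.
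\end{proof}

\begin{prop}\label{upperbound}
The following holds $\P_\M$-almost surely for every compact interval $J$. Uniformly in $t\in J$, as $s\to\infty$,
$$
\rho_--o(1)\leq\na_t(s)/s\leq\rho_++o(1),\qquad \na_t(s)-\nb_t(s)=o(s).
$$
Moreover, for every $\rho\in[\rho_-,\rho_+]$ the set of $t\in J$ with $\na_t(s)/s\to\rho$ has dimension at most $1-I(\rho)$.
\end{prop}
\begin{proof}
It is enough to treat a fixed $J$. For integer $s$, cover $J$ by $O(e^s)$ intervals of length $e^{-s}$. Let $B_s=\{\na(s+1)\geq\rho s\}$ if $\rho>\rho_0$, and $B_s=\{\na(s)\leq\rho s\}$ if $0\leq\rho<\rho_0$. By Proposition \ref{compare}(b) with $n=\lceil e^s\rceil$, by \eqref{ldp} and by continuity of $I$, the relaxed set has measure at most $e^{-(I(\rho)-o(1))s}$. By Lemma \ref{hit}, the expected number of intervals during which $X$ visits $B_s$ is at most $e^{(1-I(\rho)+o(1))s}$.

If $I(\rho)>1$, then almost surely there are no such intervals for large $s$. If $I(\rho)\leq1$, these intervals form covers showing that the set of times lying in $\calT(B_s)$ for infinitely many $s$ has dimension at most $1-I(\rho)$. Taking all rational $\rho$, we get the bounds on $\na_t(s)/s$ and all the dimension bounds.

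Finally, fix $\eta>0$ and suppose that $|\na_t(s')-\nb_t(s')|>3\eta s$ for some $t\in J$ and $s'\in[s,s+1]$. Put $k=\na_t(s')$, which is $O(s)$. Then $X(t)$ lies in one of the sets
$$
\{\na(s+1)\geq k,\ \nb(s)\leq k-3\eta s\},\qquad \{\na(s)\leq k,\ \nb(s+1)\geq k+3\eta s\}.
$$
There are $O(s)$ such sets. By Proposition \ref{compare}(b), each relaxed set has measure $O(e^{-2s})$. Lemma \ref{hit} and the Borel--Cantelli lemma finish the proof.
\end{proof}

\section{Times with a prescribed density}\label{lower}

We now construct, for all $\rho\in[\rho_-,\rho_+]$ at once, measures carried by the times at which $X$ has density $\rho$. They come from growing a diagram with a parameter $u$ that changes slowly with its size.

\subsection{Inhomogeneous tilts}

For $r>0$ define $v(r)$ by $\theta r\,\Phi'(v(r))=1$. Then $v(\rho_0)=u$ and
$$
I(r)=r\big(\Phi(v(r))-\Phi(u)\big)-\frac{v(r)-u}\theta .
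$$
A \emph{word} is a sequence $w=(r_1,\dots,r_\ell)$ of positive numbers. We write $w|k$ for its prefix of length $k$, and $\bar r(w)$, $\bar I(w)$ for the averages of the $r_k$ and of the $I(r_k)$. For a word of length $\ell$ we always put $n=2^\ell$ and $m=2^{\lfloor\ell/4\rfloor}$. Define
$$
Z^w=\prod_{k=1}^\ell Z^{v(r_k)}_{2^k}\big/Z^{v(r_k)}_{2^{k-1}},\qquad \bQ^w=Z^w\,\bP\quad\text{on }\calF_n .
$$
Each factor has conditional mean one given the past, so $\bQ^w$ is a probability measure. Let $G(w,\eta)\in\calF_n$ be the event that
\begin{gather}
Z^w\leq n^{\bar I(w)+\eta},\label{G1}\\
\big|\#\{i:\lambda_i(n)>n/m\}-\bar r(w|\lfloor\ell/4\rfloor)\log m\big|\leq\eta\log m,\label{G2}\\
\sup_i\Big|\frac{\lambda_i(n)}n-\frac{\lambda_i(n/2)}{n/2}\Big|\leq3n^{-1/3}.\label{G3}
\end{gather}

\begin{lem}\label{good}
Fix a finite set $R\subset(0,\infty)$, an integer $j$ and $\eta>0$. There is $\varepsilon>0$ such that $\bQ^w(G(w,\eta)^c)\leq n^{-\varepsilon}$ for all large $\ell$ and all words $w\in R^\ell$ with at most $j$ changes of letter.
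\end{lem}
\begin{proof}
By \eqref{tilt}, $\log Z^w\leq C(d_n+\log n)$. So \eqref{expmoment} gives $B$ such that $\bQ^w(d_n>B\log n)\leq1/n$. Outside this event, the error in \eqref{tilt} is $o(\log n)$ for any fixed $v$, uniformly over all sizes up to $n$.

Consider a maximal block of equal letters $r$, corresponding to the growth from size $n'$ to size $n''$. Put $v=v(r)$ and $v'=v\pm\delta$ with $\delta$ small. The ratio $(Z^{v'}_{n''}/Z^{v'}_{n'})/(Z^v_{n''}/Z^v_{n'})$ has mean one under $\bQ^w$. So, outside an event of $\bQ^w$-probability $2n^{-\delta^2}$, for both signs
$$
\big(\Phi(v')-\Phi(v)\big)(d_{n''}-d_{n'})\leq\frac{v'-v}\theta\log\frac{n''}{n'}+\delta^2\log n+o(\log n).
$$
Since $\Phi(v')-\Phi(v)=\pm\delta/(\theta r)+O(\delta^2)$, for large $n$ this gives $d_{n''}-d_{n'}=r\log(n''/n')+O(\delta\log n)$. Summing over the at most $j+1$ blocks and using \eqref{tilt} again, we get
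$$
d_n=\big(\bar r(w)+O(\delta)\big)\log n,\qquad \log Z^w=\big(\bar I(w)+O(\delta)\big)\log n .
$$
For small $\delta$ the second relation is \eqref{G1}. The first, applied to $w|\lfloor\ell/4\rfloor$, shows that $d_m$ is within $\frac\eta2\log m$ of $\bar r(w|\lfloor\ell/4\rfloor)\log m$. Both statements fail with $\bQ^w$-probability at most a negative power of $n$.

Under $\bP$, Proposition \ref{compare}(a) shows that w.o.p.\ \eqref{G3} holds and
$$
\na(\log m-1)\leq\#\{i:\lambda_i(n)>n/m\}\leq\na(\log m+1).
$$
By Proposition \ref{compare}(b) at size $m$, this count is w.o.p.\ within $\frac\eta2\log m$ of $d_m$. These exceptional events remain negligible under $\bQ^w$ on the event \eqref{G1}, where the density is at most a fixed power of $n$.
\end{proof}

\subsection{An energy estimate}

Fix a compact interval $J$ with $0<|J|\leq1$. For $0<\xi\leq1$ and bounded $\varphi$ put
$$
\|\varphi\|_\xi^2=\int_J\int_J|t-t'|^{\xi-1}\varphi(t)\varphi(t')\,dt\,dt'.
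$$
This is a seminorm, it is monotone on nonnegative functions, and $\|\varphi\|_1=|\int_J\varphi|$. If $Y$ is a function of finitely many diagrams $\lambda(k)$, put $\widehat Y(t)=\bE^{X(t)}Y$, where $\bE^\omega$ is the expectation under $\bP^\omega$.

\begin{lem}\label{energy}
If $\Delta$ is a function of finitely many diagrams and $\bE[\Delta|\calF_n]=0$, then
$$
\E_\M\|\widehat\Delta\|_\xi^2\leq C_\xi\,n^{-\xi}\,\bE\Delta^2 .
$$
\end{lem}
\begin{proof}
The function $g(\omega)=\bE^\omega\Delta$ has mean zero. For any $f\in L^2(\M)$ we have $\langle g,f\rangle_\M=\bE\,\Delta\,(f(\omega)-\bE[f(\omega)|\calF_n])$. Apply the Cauchy--Schwarz inequality and \eqref{approx} to the partial sums of $f=\sum_{k\geq2}e_k^{-\xi}g_k$. This gives
$$
\sum_{k\geq2}e_k^{-\xi}\|g_k\|^2\leq n^{-\xi}\,\bE\Delta^2 .
$$
On the other hand, $\E_\M\,g(X(t))g(X(t'))=\sum_ke^{-e_k|t-t'|}\|g_k\|^2$, and $\int_0^\infty t^{\xi-1}e^{-e_kt}dt$ is a constant multiple of $e_k^{-\xi}$.
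\end{proof}

\subsection{Proof of Theorem \ref{rates}}

By Proposition \ref{upperbound}, it remains to show the following for a fixed $J$ as above. Almost surely, for every $\rho\in[\rho_-,\rho_+]$, the set of $t\in J$ with $\na_t(s)/s\to\rho$ is nonempty and has dimension at least $1-I(\rho)$. The case $\rho=\rho_\pm$ then completes part (i) as well.

\emph{Step 1: a tree of words.} Choose finite sets $R_1\subset R_2\subset\dots\subset(\rho_-,\rho_+)$ with $\rho_0\in R_1$ and dense union. Choose $\eta_j\downarrow0$ with $\max_{R_j}I+2\eta_j\leq1$. For fixed $j$, the number of words in $R_j^\ell$ with at most $j$ changes of letter is polynomial in $\ell$. So Lemma \ref{good} lets us choose a nondecreasing sequence $j(\ell)\to\infty$, growing slowly enough, with the following property. Let $\calW_\ell$ be the set of words in $R_{j(\ell)}^\ell$ with at most $j(\ell)$ changes, let $\eta(\ell)=\eta_{j(\ell)}$, and let $G(w)=G(w,\eta(\ell))$ for $w\in\calW_\ell$. Then for all large $\ell$
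\begin{equation}\label{choice}
\sum_{w\in\calW_\ell}\bQ^w(G(w)^c)\leq\ell^{-2},\qquad |\calW_\ell|\,2^{-\ell\eta(\ell)}\leq\ell^{-4}.
\end{equation}

Fix a large $\ell_0$. Call a word $w$ of length $\ell\geq\ell_0$ \emph{allowed} if its first $\ell_0$ letters equal $\rho_0$ and $w|k\in\calW_k$ for $\ell_0<k\leq\ell$. For such a word put
$$
Y^w=Z^w\prod_{\ell_0<k\leq\ell}\mathbf 1_{G(w|k)} .
$$
Thus $Y^w=1$ when $\ell=\ell_0$. For $\ell>\ell_0$ write $Y^w-Y^{w|(\ell-1)}=\Delta^w-\Theta^w$, where
$$
\Delta^w=Y^w-\bE[Y^w|\calF_{n/2}],\qquad \Theta^w=Y^{w|(\ell-1)}-\bE[Y^w|\calF_{n/2}].
$$
Then $\Theta^w\geq0$ and $\bE\Theta^w\leq\bQ^w(G(w)^c)$. By \eqref{G1} and $\bE Y^w\leq1$,
\begin{equation}\label{second}
Y^w\leq n,\qquad \bE(\Delta^w)^2\leq\bE(Y^w)^2\leq n^{\bar I(w)+\eta(\ell)} .
\end{equation}

\emph{Step 2: an event of high probability.} For rational $\xi\in(0,1]$ put
$$
S_\xi=\sum_{\ell>\ell_0}\ \max_{w:\ \bar I(w)+2\eta(\ell)\leq\xi}\|\widehat{\Delta^w}\|_\xi,\qquad
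S'=\sum_{\ell>\ell_0}\sum_w\int_J\widehat{\Theta^w}(t)\,dt .
$$
Here $w$ runs over the allowed words of length $\ell$, and an empty maximum is zero. For $\xi=1$ the constraint in the maximum is always satisfied.

By Lemma \ref{energy} and \eqref{second}, each word in the maximum satisfies $\E_\M\|\widehat{\Delta^w}\|_\xi^2\leq2C_\xi2^{-\ell\eta(\ell)}$. Bound the square of the maximum by the sum of squares and use \eqref{choice}. This gives $\E_\M S_\xi\leq(2C_\xi)^{1/2}/\ell_0$. Also $\E_\M S'\leq1/\ell_0$.

Let $\pi_n(\omega)$ be the $\bP^\omega$-probability that Proposition \ref{compare}(a) fails at size $n$. Then $\sum_\ell2^\ell\int\pi_{2^\ell}\,d\M<\infty$. So, with probability at least $1-C/(\ell_0|J|)$,
\begin{equation}\label{event}
S_1+S'\leq\frac{|J|}2,\qquad\text{all }S_\xi\text{ are finite},\qquad 2^\ell\int_J\pi_{2^\ell}(X(t))\,dt\to0 .
\end{equation}
Since $\ell_0$ can be taken arbitrarily large, it suffices to prove our claim for every path satisfying \eqref{event}. The rest of the argument is deterministic.

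\emph{Step 3: the measure.} Fix $\rho\in[\rho_-,\rho_+]$. Put $r_k=\rho_0$ for $k\leq\ell_0$. For $k>\ell_0$ let $r_k$ be the point of $R_{j(k)}$ closest to $\rho$ (the smaller one in case of a tie). The words $w_\ell=(r_1,\dots,r_\ell)$ are allowed, and $\bar r(w_\ell)\to\rho$, $\bar I(w_\ell)\to I(\rho)$.

Let $\mu_\ell$ be the measure on $J$ with density $\widehat{Y^{w_\ell}}$. By \eqref{event} its mass lies in $[|J|/2,3|J|/2]$. So a subsequence converges weakly to a measure $\mu\neq0$. Since $\Theta^w\geq0$,
$$
0\leq\widehat{Y^{w_\ell}}\leq1+\sum_{\ell_0<k\leq\ell}\widehat{\Delta^{w_k}} .
$$
Let $\xi\in(I(\rho),1]$ be rational. All but finitely many $w_k$ satisfy the constraint in $S_\xi$, so $\sup_\ell\|\widehat{Y^{w_\ell}}\|_\xi<\infty$. By lower semicontinuity, $\iint|t-t'|^{\xi-1}\mu(dt)\mu(dt')<\infty$. Hence every set of positive $\mu$-measure has dimension at least $1-I(\rho)$.

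\emph{Step 4: the support of $\mu$.} For $k>\ell_0$ let $\Xi_k$ be the set of $\omega$ for which some diagram $\lambda$ of size $2^k$ satisfies \eqref{G2}, with the word $w_k$ and $\eta=\eta(k)$, and also
$$
\sup_i|\alpha_i-2^{-k}\lambda_i|\leq13\cdot2^{-k/3}.
$$
It is a finite union of closed sets. Let $\ell\geq k$, and suppose that $Y^{w_\ell}\neq0$ and that Proposition \ref{compare}(a) holds at size $2^\ell$. Summing \eqref{G3} over the sizes $2^{k+1},\dots,2^\ell$ shows that $\omega\in\Xi_k$, with $\lambda=\lambda(2^k)$. So by \eqref{second}
$$
\bE^\omega Y^{w_\ell}\leq2^\ell\pi_{2^\ell}(\omega)\qquad\text{for }\omega\notin\Xi_k .
$$
By \eqref{event}, the $\mu_\ell$-measure of the relatively open set $\{t\in J:X(t)\notin\Xi_k\}$ tends to zero. Thus $X(t)\in\bigcap_k\Xi_k$ for $\mu$-almost every $t$.

For a point of this intersection and $m=2^{\lfloor k/4\rfloor}$, the count in \eqref{G2} is $(\rho+o(1))\log m$. For large $k$ it lies between $\na(\log m-1)$ and $\na(\log m+1)$. As $m$ runs through all large powers of $2$, we conclude that $\na(s)/s\to\rho$. This proves Theorem \ref{rates}. \qed

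\section{Faces visited by the process}\label{final}

One family of faces is not covered by Section \ref{local}. The balance in Theorem \ref{rates}(i) does not exclude it either, since an infinite sequence can have density zero.

\begin{lem}\label{onesided}
$\P_\M$-almost surely, there is no $t>0$ at which exactly one of the sequences $\alpha,\beta$ has infinitely many positive terms.
\end{lem}
\begin{proof}
By duality it is enough to exclude the points with infinitely many positive $\alpha_i$ and exactly $M<\infty$ positive $\beta_j$. For any fixed $N$, these points are covered by the open sets
$$
U=\{\alpha_N>\theta\varepsilon,\ \beta_M>3\varepsilon,\ \beta_{M+1}<\varepsilon\},\qquad\varepsilon>0\text{ rational},
$$
where the condition on $\beta_M$ is omitted if $M=0$.

Take $f\in C^3$ equal to $-x^4/\theta^3$ on $[-\theta\varepsilon,0]$ and to zero outside $[-2\theta\varepsilon,0]$, and let $g=f'$. On $U$ we have $F:=F_g=\sum_{j>M}\beta_j^4$. Put $H=\sum_{j>M}\beta_j^3$. The single integral in \eqref{AF} is at least $-CH$, with $C$ independent of $N,M,\varepsilon$.

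For the double integral, note that $h(x)=-4x^2/\theta^3$ on $[-\theta\varepsilon,0]$ and $h=0$ on $[0,1]$. So $h$ is nondecreasing on $[-\theta\varepsilon,1]$, and all pairs of atoms in this interval contribute nonnegatively. Let $j>M$. The two pairs formed by $\beta_j$ and $\alpha_i$, with $i\leq N$, contribute to $AF$
$$
\frac{8\beta_j^3\alpha_i}{\alpha_i+\theta\beta_j}\geq4\beta_j^3 .
$$
The two pairs formed by $\beta_j$ and $\beta_l$, with $l\leq M$, contribute
$$
-\frac{8\beta_j^3\beta_l}{\theta(\beta_l-\beta_j)}\geq-\frac{12}\theta\beta_j^3 .
$$
The other pairs involving $\beta_l$, $l\leq M$, contribute zero. Hence $AF\geq(4N-12M/\theta-C)H$. By \eqref{GF}, $\Gamma(F,F)\leq16\sum_{j>M}\beta_j^7\leq16FH$. Choose $N$ so large that $F\cdot AF\geq\Gamma(F,F)$ on $U$.

By \eqref{typical}, almost surely $\beta_{M+1}>0$ at all rational times. Start at a rational time at which $X\in U$. By It\^o's formula, $-\log F(X)$ is a nonnegative local supermartingale until $X$ leaves $U$ or $F(X)$ reaches zero. It cannot tend to $+\infty$, so $F(X)$ does not reach zero while $X$ stays in $U$. Every visit to $U$ at a positive time occurs during such a stay.
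\end{proof}

\begin{proof}[Proof of Theorem \ref{faces}]
We work under $\P_\M$. The union of the faces with $\gamma>0$ is avoided by Theorem \ref{kor}, whose hypothesis was verified in Section \ref{local}. The union of the faces with exactly one of $N,M$ infinite is avoided by Lemma \ref{onesided}. The faces with $\gamma=0$ and $N,M<\infty$ are strata of type (a), and Proposition \ref{strata} applies to them.

Now let $\gamma=0$ and $N=M=\infty$. Every cluster has weight greater than $1/2$. So a face with $\kappa\geq1$ has either a cluster of weight at least $1$ or at least two clusters. All such faces lie in the countable union of the strata of type (b) with index at least $1$, and this union is avoided. The face without clusters has full $\M$-measure, so it is occupied at almost all times.

It remains to consider a face $S$ with $N=M=\infty$ and a single cluster, of weight $\kappa<1$. Let $\Sigma\supset S$ be the stratum of type (b) defined by this cluster. By what has been proved, every visited point of $\Sigma\setminus S$ lies in one of countably many finite-dimensional faces, each of index at least $\kappa+(u-u_0)/\theta$. So $\calT(\Sigma)\setminus\calT(S)$ has dimension strictly less than $1-\kappa$. By Proposition \ref{strata}, $\calT(S)$ therefore has dimension $1-\kappa$ in every open interval that meets $\calT(\Sigma)$. In particular it is unbounded.
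\end{proof}

\end{document}
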